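\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\derived}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\RGamma}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\cRHom}{\mathbf{R}\mathcal{H}om}
\newcommand{\cExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
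\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pr}{pr}

\title[Semiorthogonal indecomposability via Riemann--Roch]{Semiorthogonal indecomposability of minimal irregular surfaces via Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, valid in every characteristic, of Okawa's theorem that the derived category of a minimal surface $X$ with $H^1(X,\cO_X)\neq 0$ is semiorthogonally indecomposable. The main step is a formula: if the two semiorthogonal components of a skyscraper sheaf are supported on a curve, then the dimension of the Ext group which glues them is the anticanonical degree of an effective $1$-cycle. The same proof covers the case $H^2(X,\cO_X)\neq 0$, which is due to Pirozhkov.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of a semiorthogonal decomposition (SOD) can be read off from what it does to points. Let $X$ be a smooth projective variety over an algebraically closed field $\bfk$, and let $\derived(X)$ be its bounded derived category of coherent sheaves. An SOD $\derived(X)=\langle\cA,\cB\rangle$ places the skyscraper sheaf of each closed point $x$ in a triangle
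\[
b\to\bfk(x)\to a\to b[1]\qquad(a\in\cA,\ b\in\cB),
\]
and the SOD is trivial if all of these triangles split. In this paper we prove indecomposability by computing the group $\Ext^1(a,b)$ in which the obstruction to splitting lies.

On a surface, a $(-1)$-curve or a ruling produces a nontrivial SOD. One therefore looks for indecomposable categories among the surfaces which are \emph{minimal} in the sense of the minimal model program, meaning that $K_X$ is nef. Minimality alone is not enough: if $H^1(X,\cO_X)=H^2(X,\cO_X)=0$, then $\cO_X$ is an exceptional object. The theorem we reprove says that there are no other exceptions.

\begin{theorem}[$=$ Theorem~\ref{theorem:main}]\label{theorem:main-intro}
Let $X$ be a minimal surface over an algebraically closed field of any characteristic. If $H^1(X,\cO_X)\neq0$ or $H^2(X,\cO_X)\neq 0$, then every SOD of $\derived(X)$ is trivial.
\end{theorem}

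The case $H^1(X,\cO_X)\neq0$ is the main theorem of Okawa's paper \cite[Theorem~4.1]{Oka23}. The remaining case was conjectured there and proved by Pirozhkov \cite{Pir25}. Our contribution is the proof, which rests on the following identity. For a coherent sheaf $F$ with $\dim\Supp F\le 1$, we write $[F]$ for the associated effective $1$-cycle.

\begin{theorem}[$=$ Theorem~\ref{theorem:formula}]\label{theorem:formula-intro}
Let $a$ and $b$ be the components of $\bfk(x)$ as above. If $\dim\Supp a\le1$, then for every $i$
\[
\dim\Ext^i(a,b)=-K_X\cdot[\cExt^i(a,b)].
\]
\end{theorem}

Theorem~\ref{theorem:main-intro} follows quickly. Its cohomological assumption forces $\Supp a\neq X$, so that the formula applies. As $K_X$ is nef, the right hand side is at most $0$. Hence all the triangles split.

\subsection*{Relations to other works}

The proof in \cite{Oka23} works relative to the Albanese morphism, over which every SOD is linear by \cite{Pir23}. It develops a theory of relative canonical base loci over algebraic spaces. It then uses Konno's structure theorems for these loci and contractions of their components. Fibrations of genus one need a separate argument, based on the canonical bundle formula and \cite[Theorem~4.2]{KO}.

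The closest earlier work is \cite{Pir25}, which already avoids the fine geometry of base loci. It shows that a configuration of curves supporting a nonzero admissible subcategory contains a $K_X$-negative curve \cite[Theorem~7.2, Corollary~7.3]{Pir25}. The method of that paper, continued in \cite{Pir26}, is to write objects as direct images from an infinitesimal thickening of their support, and to prove invariance under the Picard scheme of the thickening.

Theorem~\ref{theorem:formula-intro} takes the place of both of these developments. It is proved by comparing the Euler characteristics of two sheaves on a curve, and its only inputs are Serre duality and Riemann--Roch for curves. In particular, nefness is used just as an inequality and never to produce a section. We need no relative SODs, Albanese morphism, classification of surfaces, thickenings, or rigidity theorem for subcategories. To our knowledge the formula and its proof are new.

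The other steps adapt known ideas, and we prove them in full. The use of the triangle of a point, Lemma~\ref{lemma:points}, and the first case of Proposition~\ref{proposition:torsion} come from Kawatani and Okawa \cite[proof of Theorem~3.1]{KO}, which extends Okawa's work on curves \cite{Oka11}. The isomorphism $a\simeq a\otimes L$ in the second case is a weak form of \cite[Lemma~2.6]{Lin}, where it is deduced from the rigidity theorem of \cite{KO}. Determinants are used in the same way, for sheaves on curves, in \cite[Lemma~6.6]{Pir25}. This second case is the only place where the Picard variety of $X$ appears. Section~\ref{section:alternative} shows how to do without it in characteristic zero.

\section{Basics of semiorthogonal decomposition}\label{section:basics}

Throughout, $X$ is a connected smooth projective variety over an algebraically closed field $\bfk$. The support of $E\in\derived(X)$ is the union of the supports of its cohomology sheaves $\cH^i(E)$. For a closed point $x$, Nakayama's lemma and Serre duality give
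\begin{equation}\label{equation:support}
x\in\Supp E\iff\RHom(E,\bfk(x))\neq0\iff\RHom(\bfk(x),E)\neq0.
\end{equation}
We call a sheaf or complex $E$ \emph{acyclic} if $\RGamma(X,E)=0$; this includes the vanishing of $H^0$. We write $\cExt^i(E,E')=\cH^i(\cRHom(E,E'))$.

\begin{definition}
A \emph{semiorthogonal decomposition} $\derived(X)=\langle\cA,\cB\rangle$ consists of two strictly full triangulated subcategories such that $\RHom(\cB,\cA)=0$ and every $E\in\derived(X)$ fits in a distinguished triangle $E_\cB\to E\to E_\cA\to E_\cB[1]$ with $E_\cA\in\cA$ and $E_\cB\in\cB$. It is \emph{trivial} if $\cA=0$ or $\cB=0$.
\end{definition}

From now on we fix an SOD. The \emph{triangle of} a closed point $x$ is
\begin{equation}\label{equation:triangle}
b\longrightarrow\bfk(x)\xrightarrow{\ \eta\ }a\xrightarrow{\ \zeta\ }b[1]\qquad(a\in\cA,\ b\in\cB).
\end{equation}
We will use two of its properties. First, $\zeta$ is an isomorphism over $X\setminus\{x\}$. Second, semiorthogonality and Serre duality give
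\begin{equation}\label{equation:vanishing}
\RHom(b,a)=0,\qquad\RHom(a,b\otimes\omega_X)=0.
\end{equation}

\begin{lemma}\label{lemma:points}
If $\zeta=0$ for every closed point $x$, then the SOD is trivial.
\end{lemma}

\begin{proof}
Each $\bfk(x)\simeq a\oplus b$ is indecomposable, so it lies in $\cA$ or in $\cB$. By \eqref{equation:support}, in the first case $x$ is outside the support of every object of $\cB$, and in the second case it is outside the support of every object of $\cA$. Thus the supports of the two components of $\cO_X$ are disjoint. They are closed and cover the connected space $X$, so one of them equals $X$. If it is the support of the component in $\cB$, then no $\bfk(x)$ lies in $\cA$. All of them then lie in $\cB$, so every object of $\cA$ has empty support and $\cA=0$. In the other case $\cB=0$ for the same reason.
\end{proof}

\section{Components supported on curves}

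\subsection{Sheaves of dimension at most one}

For a coherent sheaf $F$ with $\dim\Supp F\le1$, put $[F]=\sum_C m_C\,C$. Here $C$ runs over the integral curves in $\Supp F$, and $m_C$ is the length of the stalk of $F$ at the generic point of $C$. We recall two standard facts.

\begin{lemma}\label{lemma:curves}
Let $F$ be a coherent sheaf and $E$ an object of $\derived(X)$, both with support of dimension at most $1$. Then
\begin{align}
\chi(F\otimes\omega_X)-\chi(F)&=K_X\cdot[F],\label{equation:RR}\\
\dim H^i(X,E)&=h^0(\cH^i(E))+h^1(\cH^{i-1}(E)).\label{equation:degeneration}
\end{align}
In particular, if $E$ is acyclic, then so is every $\cH^i(E)$.
\end{lemma}

\begin{proof}
Both sides of \eqref{equation:RR} are additive in $F$. By d\'evissage it suffices to treat skyscraper sheaves, for which both sides vanish, and the sheaves $\nu_*\cO_{\widetilde C}$, where $\nu\colon\widetilde C\to C\subset X$ is the normalization of an integral curve. For the latter, \eqref{equation:RR} is Riemann--Roch on $\widetilde C$.

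The spectral sequence $H^p(X,\cH^q(E))\Rightarrow H^{p+q}(X,E)$ is concentrated in the columns $p=0,1$. It therefore degenerates, which gives \eqref{equation:degeneration}.
\end{proof}

\subsection{The dimension formula}

\begin{theorem}\label{theorem:formula}
Suppose that $\dim\Supp a\le1$ in the triangle \eqref{equation:triangle}. Then for every $i$
\[
\dim\Ext^i(a,b)=-K_X\cdot[\cExt^i(a,b)].
\]
In particular, if $K_X\cdot C\ge0$ for every integral curve $C\subseteq\Supp a$, then $\zeta=0$.
\end{theorem}

\begin{proof}
Put $F^i=\cExt^{i-2}(b,a)$ and $G^i=\cExt^i(a,b)$. The complexes $\cRHom(b,a)$ and $\cRHom(a,b)\otimes\omega_X$ are supported in $\Supp a$, and they are acyclic by \eqref{equation:vanishing}. By Lemma~\ref{lemma:curves}, all the sheaves $F^i$ and $G^i\otimes\omega_X$ are acyclic.

Composition with $\zeta$, first on one side and then on the other, gives morphisms
\[
\cRHom(b[1],a)\longrightarrow\cRHom(a,a)\longrightarrow\cRHom(a,b[1]),
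\]
which are isomorphisms over $X\setminus\{x\}$. Taking $\cH^{i-1}$ of the composite, we obtain a map $F^i\to G^i$ whose kernel and cokernel are supported in $\{x\}$. The kernel is zero, since a nonzero sheaf of finite length has a nonzero section and $H^0(F^i)=0$. So there is an exact sequence
\[
0\to F^i\to G^i\to T^i\to0
\]
with $T^i$ of finite length. As $H^1(F^i)=H^1(T^i)=0$, we have $H^1(G^i)=0$ for all $i$. Now \eqref{equation:degeneration} for $E=\cRHom(a,b)$, followed by \eqref{equation:RR}, gives
\[
\dim\Ext^i(a,b)=h^0(G^i)=\chi(G^i)=\chi(G^i\otimes\omega_X)-K_X\cdot[G^i]=-K_X\cdot[G^i].
\]
The last assertion follows because $\zeta\in\Ext^1(a,b)$ and $[G^1]$ is an effective cycle, possibly zero, on $\Supp a$.
\end{proof}

\begin{example}
For $\derived(\mathbb{P}^1)=\langle\cO(-1),\cO\rangle$ we have $b=\cO$ and $a=\cO(-1)[1]$. Then $\cExt^1(a,b)=\cO(1)$, and both sides of the formula for $i=1$ equal $2$.
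\end{example}

\begin{remark}
Suppose that $\cA\neq0$ and that all objects of $\cA$ are supported in a closed subset $Z\subsetneq X$ of dimension at most $1$. The SOD is then nontrivial, so Lemma~\ref{lemma:points} and Theorem~\ref{theorem:formula} produce a $K_X$-negative curve in $Z$. This recovers the result of \cite{Pir25} mentioned in the introduction.
\end{remark}

\section{Semiorthogonal indecomposability of minimal surfaces}

\begin{theorem}\label{theorem:main}
Let $X$ be a smooth projective surface with $K_X$ nef, over an algebraically closed field of any characteristic. If $H^1(X,\cO_X)\neq0$ or $H^2(X,\cO_X)\neq0$, then every SOD of $\derived(X)$ is trivial.
\end{theorem}

It remains to check the hypothesis of Theorem~\ref{theorem:formula}. We use the following classical facts.

\begin{theorem}[{\cite[Sections~9.4 and~9.5]{Kle}, \cite[\S6]{Mum}}]\label{theorem:Picard}
If $H^2(X,\cO_X)=0$, then $P=\Pic^0_{X/\bfk}$ is an abelian variety of dimension $h^1(\cO_X)$, and $X\times P$ carries a universal line bundle $\cP$. For each $r>0$, the group $P(\bfk)$ has only finitely many $r$-torsion elements.
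\end{theorem}

\begin{proposition}\label{proposition:torsion}
Let $X$ be a surface with $H^1(X,\cO_X)\neq0$ or $H^2(X,\cO_X)\neq0$. Then $\Supp a\neq X$ in the triangle \eqref{equation:triangle} of any closed point $x$.
\end{proposition}

\begin{proof}
\emph{Case 1: $H^2(X,\cO_X)\neq0$.} By Serre duality there is a nonzero $s\in H^0(X,\omega_X)$. The composite
\[
a\xrightarrow{\ \zeta\ }b[1]\xrightarrow{\ s\ }b\otimes\omega_X[1]
\]
is zero by \eqref{equation:vanishing}. It is also an isomorphism on the nonempty open set $\{s\neq0\}\setminus\{x\}$. Hence $a$ vanishes on this set.

\emph{Case 2: $H^2(X,\cO_X)=0$ and $H^1(X,\cO_X)\neq0$.} Here $P$ is an abelian variety of positive dimension. Suppose that some cohomology sheaf $F=\cH^i(a)$ has rank $r>0$.

Put $E=\cRHom(b,a)$. The line bundles $L\in P$ for which $E\otimes L$ is acyclic form an open set $U$: by base change, it is the complement of the support of $\mathbf{R}\pr_{P*}(\pr_X^*E\otimes\cP)$. By \eqref{equation:vanishing}, $U$ contains $\cO_X$. Thus $U\cap U^{-1}$ is open and nonempty, hence infinite, and it contains some $L$ with $L^{\otimes r}\not\simeq\cO_X$.

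Tensoring \eqref{equation:triangle} with $L$ gives a triangle
\[
b'\longrightarrow\bfk(x)\xrightarrow{\ \eta'\ }a'\longrightarrow b'[1],\qquad a'=a\otimes L,\quad b'=b\otimes L.
\]
Since $\cO_X,L,L^{-1}\in U$, we have $\RHom(b,c)=\RHom(b',c)=0$ for $c\in\{a,a'\}$. So composition with $\eta$ and $\eta'$ gives bijections
\[
\Hom(a,c)\xrightarrow{\ \sim\ }\Hom(\bfk(x),c)\xleftarrow{\ \sim\ }\Hom(a',c)\qquad(c\in\{a,a'\}).
\]
By surjectivity there are $u\colon a\to a'$ and $v\colon a'\to a$ with $u\eta=\eta'$ and $v\eta'=\eta$. By injectivity $vu$ and $uv$ are the identities. Hence $a\simeq a\otimes L$, and so $F\simeq F\otimes L$. Taking determinants gives $L^{\otimes r}\simeq\cO_X$, a contradiction. Therefore every $\cH^i(a)$ has rank $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
For every closed point $x$, Proposition~\ref{proposition:torsion} gives $\dim\Supp a\le1$. Since $K_X$ is nef, Theorem~\ref{theorem:formula} gives $\zeta=0$. By Lemma~\ref{lemma:points}, the SOD is trivial.
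\end{proof}

\begin{remark}
In positive characteristic a surface with $H^1(X,\cO_X)\neq0$ can have trivial Albanese variety, because its Picard scheme can be nonreduced. By Theorem~\ref{theorem:Picard} such a surface has $H^2(X,\cO_X)\neq0$, so it is covered by Case~1.
\end{remark}

\section{Alternative argument in characteristic zero}\label{section:alternative}

This section is not needed for Theorem~\ref{theorem:main}. It gives a first order version of Case~2 above. In characteristic zero it can be used in place of Proposition~\ref{proposition:torsion} to prove Okawa's theorem, with no case distinction and no Picard variety.

\begin{proposition}
Suppose that $\operatorname{char}\bfk=0$ and $H^1(X,\cO_X)\neq0$. Then $\Supp a\neq X$ in the triangle \eqref{equation:triangle} of any closed point $x$.
\end{proposition}

\begin{proof}
Take $0\neq\alpha\in H^1(X,\cO_X)$, with corresponding extension $0\to\cO_X\to V\to\cO_X\to0$. The morphism $\alpha_E=\alpha\otimes\mathrm{id}_E\colon E\to E[1]$ is natural in $E\in\derived(X)$, and it vanishes if and only if $V\otimes E\to E$ has a right inverse. This is the case for $E=\bfk(x)$, so
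\[
\alpha_a\circ\eta=\eta[1]\circ\alpha_{\bfk(x)}=0.
\]
Thus $\alpha_a$ factors through a morphism $b[1]\to a[1]$, and it is zero by \eqref{equation:vanishing}. A right inverse of $V\otimes a\to a$ induces one of $V\otimes F\to F$ for each $F=\cH^i(a)$. Hence $\alpha_F=0$. The trace map $\Ext^1(F,F)\to H^1(X,\cO_X)$ sends $\alpha_F$ to $\rank(F)\,\alpha$ \cite[Section~10.1]{HL}, so $\rank F=0$.
\end{proof}

\end{document}
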